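\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\sms}{\smallsetminus}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{Defi}{Definition}[section]
\newtheorem{Prop}[Defi]{Proposition}
\newtheorem{Lemma}[Defi]{Lemma}
\newtheorem{Cor}[Defi]{Corollary}
\newtheorem{Thm}[Defi]{Theorem}

\begin{document}
\title{An elementary classification of Shimura--Teichm\"uller curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that exactly two curves in the moduli spaces $M_g$,
$g\geq 2$, are at once Shimura curves and Teichm\"uller curves. This is a
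theorem of M\"oller for $g \neq 5$. Aulicino and Norton completed it for $g=5$
with the help of a computer.

A residue identity at a cusp shows that a generating flat surface is glued from
two cylinders along two hyperelliptic ribbon graphs, one of them of genus one.
This gives $g \in \{3,4\}$, and an inequality for a pair of metric trees then
determines the gluing. The proof needs no intersection theory, no N\'eron models
and no computer.

As a consequence we recover the classification of totally degenerate Lyapunov
spectra.
\end{abstract}
\maketitle

\section*{Introduction}

A holomorphic one-form on a compact Riemann surface of genus $g\geq 2$ generates
a complex geodesic in Teichm\"uller space. When its image in $M_g$ is an algebraic
curve, that image is called a Teichm\"uller curve. As in \cite{Mo11}, we do not
consider geodesics generated by quadratic differentials that are not squares.

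The counterpart in the moduli space $A_g$ of principally polarized abelian
varieties is a Shimura curve, that is, a totally geodesic algebraic curve through
a CM point. An {\em ST-curve} is a Teichm\"uller curve that the Torelli map sends
to a Shimura curve. We give a new proof of their classification.

\smallskip
{\bf Theorem~\ref{Main}:} {\em There is no ST-curve in $M_g$ if $g=2$ or $g\geq 5$.
Each of $M_3$ and $M_4$ contains exactly one. These two curves are given by the families
$$ y^4 = x(x-1)(x-t) \quad\text{and}\quad y^6 = x(x-1)(x-t),
\qquad t \in \PP^1 \sms \{0,1,\infty\}.$$}

For $g \neq 5$ this is the main theorem of \cite{Mo11}. M\"oller compares the
structure theorems for the variations of Hodge structures over the two kinds of
curves and descends the family to a modular curve. He then evaluates the Noether
formula on the total space, computing the contribution of the singular fibers from
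component groups of N\'eron models, and discusses the resulting list of strata.
Aulicino and Norton \cite{AN20} excluded the seven strata of genus five on that list.
They use in addition the formula of Eskin, Kontsevich and Zorich \cite{EKZ14}, the
expansions of the period matrix from \cite{HN20}, and a large computer search.

Our proof uses none of these results, and genus five needs no separate treatment.
Apart from basic facts on Riemann surfaces and Siegel space, its inputs are the
Ahlfors--Rauch formula and the existence of two periodic directions.

The main step is one application of Stokes' theorem near a cusp. It gives
a relation between the coefficients of one-forms at two consecutive nodes of
the degenerate curve. To first order, the relation says that there are two
components, that each is a double cover of $\PP^1$ with the nodes forming a fiber,
and that the two nodes are smoothed with opposite parameters $t$ and $-t$. To second
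order the two contributions add up instead of cancelling, since $(-t)^2=t^2$. This
forces one component to be elliptic, and $g \leq 4$ follows by counting zeros.
Finally, the absence of a short closed geodesic gives an inequality
$1/n_1+1/n_2\leq 1/2$ for two valences. The two ST-curves correspond to
$$ \tfrac14+\tfrac14=\tfrac12 \qquad\text{and}\qquad \tfrac13+\tfrac16=\tfrac12 .$$

Several ideas come from earlier work, although we prove what we need. The fixed
part (Proposition~\ref{fixed}), the ring shape of the degenerate curves
(Lemma~\ref{ring}, see also \cite{Au15}) and the sign argument in
Lemma~\ref{ramif} are from \cite{Mo11}. The work closest to ours is \cite{AN20}.
Expanding in flat plumbing coordinates at a cusp, the bound of two on the number of
components and the reduction to coverings branched over $2$-torsion points are all
found there. Series like the one in \eqref{series} are familiar from the variational
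formulas of \cite{Ya80} and \cite{HN20}. They were recently applied in \cite{Ch26} to
fibers of compact type over Shimura curves. Lemma~\ref{cuts} was suggested by
M\"oller's argument with rays through a saddle connection in genus three, which is
developed further in \cite{AN20}. What we have not found in the literature is the use
of the opposite smoothing parameters to produce an elliptic component
(Proposition~\ref{cusp}) and the inequality of Lemma~\ref{ineq}.

The two examples are known as the Eierlegende Wollmilchsau (\cite{Fo06}, \cite{HS08})
and the Ornithorynque (\cite{FM08}). We verify in Section~\ref{sec:cyclic} that they
are ST-curves.

\section{Shimura curves} \label{sec:Shimura}

Let $X$ be a closed oriented surface of genus $g$. We regard Siegel space $\HH_g$
as the set of Lagrangian subspaces of $H^1(X,\CC)$ on which the hermitian form
$\langle a,b\rangle = \frac{i}{2}\int_X a\wedge \bar b$ is positive definite.

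\begin{Defi}
A {\em Shimura curve} is an algebraic curve in $A_g$ that contains a CM point and is
the image of a totally geodesic complex curve in $\HH_g$.
\end{Defi}

This is the definition given in the introduction of \cite{Mo11}. It agrees with the
group-theoretic one by \cite[Theorem~4.3]{BMo98}.

Fix a point of $\HH_g$ and an orthonormal basis $e_1,\ldots,e_g$ of the corresponding
subspace. Every point of $\HH_g$ is spanned by the vectors $e_j+\sum_k Z_{jk}\bar e_k$
for a unique symmetric matrix $Z$ of norm less than one. In this bounded model the
rotations $Z\mapsto e^{i\theta}Z$ are isometries. If $D$ is real and diagonal, the
geodesic through $0$ with velocity $D$ is $s\mapsto\tanh(sD)$. We need the following
special case of Satake's description of geodesic subvarieties \cite{Sa65}.

\begin{Lemma} \label{geodesic}
Let $\Delta\subset\HH_g$ be a totally geodesic complex curve through $0$, tangent to
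$D=\diag(d_1,\ldots,d_g)$ with $d_1>d_2\geq\cdots\geq d_g\geq 0$. Then every subspace
parametrized by $\Delta$ contains $e_2,\ldots,e_g$.
\end{Lemma}

\begin{proof}
The curve $\Delta$ consists of the matrices $\diag(z_1,\ldots,z_g)=e^{i\theta}\tanh(sD)$.
On $\Delta$, the entry $z_j$ is a holomorphic function of $z_1$ that commutes with
rotations, so it is linear. Thus $\tanh(sd_j)=c\tanh(sd_1)$ for some constant $c$. The
coefficients of $s$ and $s^3$ give $d_j=cd_1$ and $d_j^3=cd_1^3$, whence
$d_j\in\{0,d_1\}$. So $z_j=0$ for $j\geq 2$.
\end{proof}

\section{Teichm\"uller curves} \label{sec:Teich}

\subsection{Flat surfaces}
A {\em flat surface} $(X,\omega)$ is a compact Riemann surface of genus $g\geq 2$ with
a non-zero holomorphic one-form. The group $\GL_2^+(\RR)$ acts on flat surfaces through
its action on the charts $\int\omega$. For $\tau$ in the upper half plane, let $X_\tau$
be the surface $X$ with the complex structure for which $\re\omega+\tau\im\omega$ is
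holomorphic. The {\em Teichm\"uller disc} $\tau\mapsto X_\tau$ is the projection of the
orbit of $(X,\omega)$ to Teichm\"uller space. If its image in $M_g$ is an algebraic
curve, this is the {\em Teichm\"uller curve generated by} $(X,\omega)$.

A {\em saddle connection} is a straight segment with zeros of $\omega$ at its ends and
none inside. A direction is {\em periodic} if the complement of the saddle connections
in this direction is a union of flat cylinders. On a surface generating a Teichm\"uller
curve, the direction of every saddle connection is periodic (\cite{Ve89}). We only need
that there are two periodic directions.

\subsection{The fixed part} \label{sec:fixed}

\begin{Defi}
A flat surface has a {\em maximal fixed part} if there is a subspace
$V\subset H^1(X,\CC)$ of dimension $g-1$ such that $V\subset H^{1,0}(X_\tau)$ for all $\tau$.
\end{Defi}

This property depends only on the $\GL_2^+(\RR)$-orbit.

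\begin{Prop} \label{fixed}
A flat surface that generates an ST-curve has a maximal fixed part.
\end{Prop}

\begin{proof}
Center the bounded model at $H^{1,0}(X)$ and write $e_j=f_j\omega$ with $f_j$ meromorphic.
The Ahlfors--Rauch formula (\cite{Ah60}, see also \cite{FMZ14}) states that the derivative
of $\tau\mapsto H^{1,0}(X_\tau)$ at $\tau=i$ is a non-zero multiple of the matrix of the
symmetric bilinear form
$$ B(f_j\omega,f_k\omega)=\int_X f_jf_k\,dA, \qquad dA=\tfrac{i}{2}\,\omega\wedge\bar\omega.$$
By Takagi's normal form for complex symmetric matrices, we can choose the orthonormal basis
so that this matrix is $\diag(d_1,\ldots,d_g)$ with $d_1\geq\cdots\geq d_g\geq 0$. We now
argue as in \cite{Fo02}. We have $d_j=\int f_j^2\,dA\leq\int|f_j|^2\,dA=1$, and equality
forces $f_j$ to be real-valued, hence constant. So $d_2<1$, while
$B(\omega,\omega)=\langle\omega,\omega\rangle$ shows that $d_1=1$. By Lemma~\ref{geodesic}
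we may take for $V$ the span of $e_2,\ldots,e_g$.
\end{proof}

\subsection{Degeneration} \label{sec:degen}
Suppose that the horizontal direction of $(X,\omega)$ is periodic. A {\em spine} is a
connected component of the union of the horizontal saddle connections. Cut every cylinder
along its core curve and extend both halves to infinite height. The result $Y^\circ$ is
the complement of finitely many {\em punctures} in a compact, possibly disconnected,
Riemann surface $Y$. Each component of $Y^\circ$ contains one spine and retracts onto it.
The flat structure is given by a one-form on $Y$ with simple poles at the punctures,
which we again call $\omega$.

A cylinder of width (circumference) $w$ and height $h$ gives a pair of punctures $p,p^*$.
The coordinate $u_p=\exp(\pm\frac{2\pi i}{w}\int\omega)$ identifies the half-infinite
cylinder at $p$ with $\{0<|u_p|<1\}$. It is unique up to rotation. On $X_{is}$, for $s>0$,
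the cylinder has height $sh$. It is therefore the annulus $\{|t_p|<|u_p|<1\}$, and its two
coordinates are related by
\begin{equation} \label{plumb}
u_p\,u_{p^*}=t_p, \qquad t_p=t_{p^*}=\lambda_p\, e^{-2\pi sh/w},
\end{equation}
where $|\lambda_p|=1$ and $\lambda_p$ does not depend on $s$. Let $Y_s\subset Y^\circ$ be the
complement of all the discs $\{|u_p|\leq|t_p|\}$. The natural map $Y_s\to X_{is}$ is
holomorphic, at most two-to-one, and the identity on the spines. The sets $Y_s$ exhaust
$Y^\circ$ as $s\to\infty$.

We write the Laurent expansion of a one-form $\alpha$ around $p$ as
$$ \alpha=\sum_n \alpha_n(p)\,u_p^n\,\frac{du_p}{u_p}. $$
If $\alpha$ is holomorphic at $p$, the sum starts with $n=1$, and $\alpha$ vanishes at $p$
if and only if $\alpha_1(p)=0$.

\section{Cyclic coverings} \label{sec:cyclic}

The existence part of the theorem is well known. We include the short proof.

\begin{Prop} \label{exist}
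For $N=4$ and $N=6$ the family $y^N=x(x-1)(x-t)$ defines an ST-curve, in genus $3$ and $4$
respectively.
\end{Prop}

\begin{proof}
The genus is given by the Riemann--Hurwitz formula. The form $\omega=dx/y^{N/2}$ comes from
the elliptic curve $E_t: z^2=x(x-1)(x-t)$, and $\omega^2$ comes from a quadratic differential
on $\PP^1$ with simple poles at the four branch points. So $\GL_2^+(\RR)$ preserves the
topological type of the cyclic covering and moves the four points through all their
configurations. Hence the family is the Teichm\"uller curve generated by $\omega$.

We complete $\omega$ to a basis of holomorphic one-forms by
$$ \frac{dx}{y^3},\ \frac{x\,dx}{y^3} \quad (N=4), \qquad\qquad
\frac{dx}{y^4},\ \frac{dx}{y^5},\ \frac{x\,dx}{y^5} \quad (N=6). $$
Let $V$ be the span of these forms and let $\varphi(x,y)=(x,e^{2\pi i/N}y)$. The eigenvalues
of $\varphi^*$ have positive imaginary part on $V$ and negative imaginary part on $\bar V$,
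and $\varphi^*=-1$ on $H^1(E_t)$. So $V$ is a sum of full eigenspaces of $\varphi^*$ on $H^1$,
and it is therefore constant along the Teichm\"uller disc. Consequently the disc maps onto
the totally geodesic curve $\{\diag(z,0,\ldots,0)\}$ in $\HH_g$.

The rational Hodge structure on $V\oplus\bar V$ is of pure type on each eigenspace. Its Hodge
group thus lies in the torus $\QQ[\varphi^*]^\times$, so it has complex multiplication. Any
$t$ for which $E_t$ has complex multiplication gives a CM point.
\end{proof}

\section{The classification of ST-curves}

\begin{Thm} \label{Main}
There is no ST-curve in $M_g$ if $g=2$ or $g\geq 5$. Each of $M_3$ and $M_4$ contains exactly
one. These two curves are given by the families
$$ y^4 = x(x-1)(x-t) \quad\text{and}\quad y^6 = x(x-1)(x-t),
\qquad t \in \PP^1 \sms \{0,1,\infty\}.$$
\end{Thm}

By Propositions~\ref{fixed} and~\ref{exist} it suffices to prove the following statement.

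\begin{Thm} \label{flat}
Let $(X,\omega)$ be a flat surface with a maximal fixed part and two periodic directions.
Then $g=3$ or $g=4$, and the $\GL_2^+(\RR)$-orbit of $(X,\omega)$ is determined by $g$.
\end{Thm}

{\em Strategy of the proof:} All the analysis is in Section~\ref{sec:cusp}, where we describe
a single periodic direction. In Section~\ref{sec:torus} we deduce that $X$ covers a torus
with branching over the $2$-torsion points only, and we find the genus by comparing three
directions. In Section~\ref{sec:trees} we prove an inequality for the lengths of the saddle
connections. Its equality case determines the surface in Section~\ref{sec:end}.

Throughout this section, $(X,\omega)$ is as in Theorem~\ref{flat}.

\subsection{The cusps of an ST-curve} \label{sec:cusp}
Take any periodic direction, rotate it to be horizontal, and use the notation of
Section~\ref{sec:degen}. A class $c\in V$ is represented by a holomorphic form on each
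$X_{is}$. Let $\alpha^s$ be the pullback of this form to $Y_s$.

\begin{Lemma} \label{ring}
\begin{itemize}
\item[i)] As $s\to\infty$, the forms $\alpha^s$ converge locally uniformly on $Y^\circ$ to a
holomorphic form $\alpha$ on $Y$, and $\alpha^s-\alpha$ is exact on $Y_s$. Every holomorphic
form on $Y$ is obtained in this way from some $c\in V$.
\item[ii)] The spines and cylinders alternate in a ring, and all cylinders have the same
width $w$. Each component of $Y$ has two punctures. Its genus is half the number of zeros of
$\omega$ on it, counted with multiplicity, and in particular it is positive.
\end{itemize}
\end{Lemma}

\begin{proof}
The squared $L^2$-norm of $\alpha^s$ is at most $2\langle c,c\rangle$. By Montel's theorem,
every sequence $s\to\infty$ has a subsequence along which $\alpha^s$ converges. The limit
$\alpha$ is square integrable, hence holomorphic at the punctures. On cycles in the spines,
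$\alpha^s$ and $\alpha$ have the same periods as $c$. So $\alpha^s-\alpha$ is exact. Moreover
$\alpha$ does not depend on the subsequence, since a holomorphic form on $Y$ is determined by
its periods.

If $\alpha=0$, then $c$ vanishes on the spines. It is then a linear combination of the
Poincar\'e duals of the core curves. These curves are disjoint, so $\langle c,c\rangle=0$ and
$c=0$. Hence $c\mapsto\alpha$ is injective, and
$$ g-1\ \leq\ \dim H^0(Y,\Omega^1_Y)\ =\ g-1-\#\{\text{cylinders}\}+\#\{\text{spines}\}. $$
On the other hand, every spine has at least one cylinder above it and at least one below it.
So it has exactly one of each, equality holds, and $c\mapsto\alpha$ is bijective. The widths
of both cylinders equal the total length of the spine. The formula for the genus holds because
$\omega$ has exactly two poles on each component, both simple.
\end{proof}

\begin{Lemma} \label{residue}
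Let $p,q$ be the punctures of a component $Y'$ of $Y$. Then $\kappa=t_q/t_p$ is a constant of
modulus one. Let $k\geq1$, and let $\alpha$ and $\beta$ be holomorphic forms on $Y$ and on $Y'$
respectively, with $\beta_n(p)=\beta_n(q)=0$ for $n<k$. Then
\begin{equation} \label{key}
\alpha_k(p^*)\,\beta_k(p)+\kappa^k\,\alpha_k(q^*)\,\beta_k(q)=0 .
\end{equation}
\end{Lemma}

\begin{proof}
By Lemma~\ref{ring} we can write $\alpha^s-\alpha=dF_s$ with $F_s$ holomorphic on $Y_s$.
By \eqref{plumb} we have $\alpha^s_{-n}(p)=-t_p^n\,\alpha^s_n(p^*)$. So the part of the
Laurent series of $F_s$ around $p$ with negative exponents is
$\sum_{n\geq1}\frac1n\, t_p^n\,\alpha^s_n(p^*)\,u_p^{-n}$, and likewise around $q$. For large
$s$, apply Stokes' theorem to the closed form $F_s\beta$ on the complement in $Y'$ of the discs
$|u_p|<1/2$ and $|u_q|<1/2$. This gives
\begin{equation} \label{series}
\sum_{n\geq k}\frac1n\Bigl(t_p^n\,\alpha^s_n(p^*)\,\beta_n(p)
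+t_q^n\,\alpha^s_n(q^*)\,\beta_n(q)\Bigr)=0 .
\end{equation}
On the circles of radius $1/2$ the forms $\alpha^s$ converge uniformly to $\alpha$. Hence
$\alpha^s_n\to\alpha_n$, and $\alpha^s_n$ and $\beta_n$ are $O(2^n)$ uniformly for large $s$.
Therefore
$$ t_p^k\,\alpha_k(p^*)\,\beta_k(p)+t_q^k\,\alpha_k(q^*)\,\beta_k(q)
=o\bigl(|t_p|^k+|t_q|^k\bigr) \qquad (s\to\infty). $$
All components have positive genus, so we may first take $k=1$ and forms $\alpha,\beta$ that
vanish at no puncture. This shows that $|t_q/t_p|$ tends neither to $0$ nor to $\infty$. By
\eqref{plumb}, $t_q/t_p$ is then a constant of modulus one. In the general case, divide by
$t_p^k$ and pass to the limit.
\end{proof}

\begin{Prop} \label{cusp}
\begin{itemize}
\item[i)] There are exactly two cylinders, and they have the same width and the same height.
So $Y$ has two components $Y_1,Y_2$. We call their punctures $p_j,q_j$, where $p_1^*=p_2$ and
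$q_1^*=q_2$.
\item[ii)] Each $Y_j$ has an involution $\iota$ with $Y_j/\iota\cong\PP^1$, $\iota(p_j)=q_j$ and
$\iota^*\omega=-\omega$.
\item[iii)] We can choose $u_{q_j}=u_{p_j}\circ\iota$ for $j=1,2$, and then $t_{q_1}=-t_{p_1}$.
\item[iv)] At least one of $Y_1$ and $Y_2$ has genus one.
\end{itemize}
\end{Prop}

\begin{proof}
Use \eqref{key} with $k=1$ and a form $\beta$ that vanishes at neither $p$ nor $q$. It shows that
a holomorphic form on $Y$ vanishes at $p^*$ if and only if it vanishes at $q^*$. So $p^*$ and
$q^*$ lie on the same component, and the ring has at most two components. By Riemann--Roch,
$h^0(p^*+q^*)=2$ on that component. Since $Y'$ was arbitrary, every component is a double cover
of $\PP^1$ whose deck transformation $\iota$ exchanges the two punctures.

There are no holomorphic forms on $\PP^1$, so $\iota^*=-1$ on holomorphic forms. The invariant
form $\omega+\iota^*\omega$ is holomorphic, since the two residues of $\omega$ are opposite.
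Hence it is zero. Thus $\iota$ is a flat isometry that preserves the spine and exchanges the
two half-infinite cylinders, and we can choose $u_q=u_p\circ\iota$ on every component. With this
choice
\begin{equation} \label{odd}
\beta_n(q)=-\beta_n(p) \quad\text{and}\quad \alpha_n(q^*)=-\alpha_n(p^*)
\end{equation}
for all $n$, and \eqref{key} becomes
\begin{equation} \label{key2}
(1+\kappa^k)\,\alpha_k(p^*)\,\beta_k(p)=0 .
\end{equation}

For $k=1$ this gives $\kappa=-1$. If there were only one component, we would have $q=p^*$ and
$\kappa=1$. So there are two. The heights are equal because the widths are equal and
$|\kappa|=1$. This proves i), ii) and iii).

Suppose that both components have genus at least two. The punctures are not fixed by the
hyperelliptic involution, so they are not Weierstra\ss\ points. Hence there are holomorphic
forms $\beta$ on $Y_1$ and $\alpha$ on $Y_2$ with a simple zero at $p_1$ and at $p_2$
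respectively. We extend $\alpha$ by zero to $Y$. By \eqref{odd} we have
$\beta_1(p_1)=\beta_1(q_1)=0$, so \eqref{key2} applies with $k=2$. It reads
$2\,\alpha_2(p_2)\,\beta_2(p_1)=0$, a contradiction.
\end{proof}

We note that {\em a zero of $\omega$ fixed by $\iota$ has even order}. Indeed, in a local
coordinate with $\iota(z)=-z$, an anti-invariant form $f(z)\,dz$ has $f$ even.

\subsection{The torus covering and the genus} \label{sec:torus}
Let $E=\RR^2/\ZZ^2$ and let $E[2]$ be its set of $2$-torsion points. In each rational direction,
exactly two closed geodesics of $E$ meet $E[2]$. They divide $E[2]$ into two pairs, and the
directions $(1,0)$, $(0,1)$ and $(1,1)$ give all three such divisions.

\begin{Lemma} \label{torus}
After applying an element of $\GL_2^+(\RR)$, integration of $\omega$ defines a covering
$\pi:X\to E$ of degree $d\geq2$, branched only over $E[2]$. Every rational direction is
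periodic, and its spines are the preimages of the two closed geodesics that meet $E[2]$.
Every closed geodesic in $E\sms E[2]$ has connected preimage.
\end{Lemma}

\begin{proof}
Suppose that the horizontal direction is periodic. Then $X$ is a ring of two cylinders of the
same height $h$, so $\int\im\omega$ is a map $X\to\RR/2h\ZZ$. Two opposite fibers of this map are
the spines, and each other fiber is a single closed geodesic. In particular the group of periods
of $\im\omega$ is exactly $2h\ZZ$.

Applying this to two periodic directions, we see that the periods of $\omega$ form a lattice in
$\CC=\RR^2$. We normalize it to be $\ZZ^2$ and define $\pi$ by integrating from a zero of
$\omega$. We have $d\geq2$ because $g\geq 2$. All rational directions are periodic on $E$, hence
on $X$. The map of the first paragraph is now the second coordinate of $\pi$. This proves the
claims on spines and preimages for the horizontal direction, and the action of $\SL_2(\ZZ)$ gives
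them for the other rational directions. Each zero lies on a horizontal and on a vertical spine,
so it maps to $E[2]$.
\end{proof}

With this normalization the horizontal cylinders have width $w=d$ and height $1/2$. For
$a\in E[2]$, let $r(a)$ be the number of zeros of $\omega$ in $\pi^{-1}(a)$, counted with
multiplicity. The four numbers $r(a)$ add up to $2g-2$.

\begin{Lemma} \label{ramif}
Either $g=3$ and the values of $r$ are $1,1,1,1$, or $g=4$ and they are $0,2,2,2$. In the
second case $d$ is odd.
\end{Lemma}

\begin{proof}
For each division of $E[2]$ into two pairs, the sums of $r$ over the pairs are $2g(Y_1)$ and
$2g(Y_2)$ for the corresponding direction. So both sums are even and positive, and by
Proposition~\ref{cusp}~iv) one of them equals $2$. In particular all values of $r$ have the
same parity.

Suppose that they are odd. If two of them exceeded $1$, a division separating these two would
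have no pair with sum $2$. So $r=1$ except possibly at one point $b$. Let $a$ be the point paired
with $b$ in the horizontal direction. The only zero over $a$ is simple, so $\iota$ moves it,
necessarily to a zero over $b$. As $\iota^*\omega=-\omega$, the map $\pi+\pi\circ\iota$ is
constant on the spine. Hence $\iota$ exchanges the fibers over $a$ and $b$, and $r(b)=r(a)=1$.

Suppose that they are even. Then each of the three divisions has a pair with values $0,2$. At most
one value is zero, so the values are $0,2,2,2$. The monodromy of $\pi$ around $a \in E[2]$ has sign
$(-1)^{r(a)}=1$. So the sign of the monodromy is a character of $\pi_1(E)=\ZZ^2$. By
Lemma~\ref{torus}, the monodromy along a closed geodesic in $E\sms E[2]$ is a $d$-cycle. The
character thus takes the value $(-1)^{d-1}$ on $(1,0)$, on $(0,1)$ and on their sum. Hence $d$ is odd.
\end{proof}

This proves the non-existence of ST-curves for $g=2$ and for all $g\geq5$.

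\subsection{Two trees} \label{sec:trees}
Consider the horizontal direction, and number the components so that $Y_1$ has genus one. Let
$\Gamma_j\subset Y_j$ be the spines. Let $C$ be the cylinder above $\Gamma_1$, with punctures
$p_1,p_2$, and let $C'$ be the one below $\Gamma_1$, with punctures $q_1,q_2$. We choose coordinates
as in Proposition~\ref{cusp}~iii), rotating $u_{p_2}$ so that $t_{p_1}>0>t_{q_1}$. Then
$$ \xi=\tfrac{w}{2\pi}\arg u_{p_1}=-\tfrac{w}{2\pi}\arg u_{p_2}, \qquad
\xi'=-\tfrac{w}{2\pi}\arg u_{q_1}=\tfrac{w}{2\pi}\arg u_{q_2}+\tfrac w2 $$
are horizontal coordinates on $C$ and on $C'$, with values in $\RR/w\ZZ$ and with
$d\xi=d\xi'=\re\omega$. The origin of $\xi$ can be chosen freely. A point of a spine that is not a
zero appears once on the boundary of each cylinder. Since $u_{q_j}=u_{p_j}\circ\iota$, its two
coordinates are related by
\begin{equation} \label{glue}
\xi'(P)=-\xi(\iota P)\quad (P\in\Gamma_1), \qquad\qquad
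\xi'(Q)=\tfrac w2-\xi(\iota Q)\quad (Q\in\Gamma_2).
\end{equation}
So the opposite smoothing parameters amount to a half twist in one of the cylinders.

The graph $T_j=\Gamma_j/\iota$ is a deformation retract of
$(Y_j\sms\{p_j,q_j\})/\iota\cong\CC$, so it is a tree. We rescale its metric to total length one.
Its leaves come from the midpoints of the saddle connections that $\iota$ flips. Its other vertices
come from the zeros, which have order at most two by Lemma~\ref{ramif}. Their valence is
\begin{itemize}
\item $3$ for a double zero fixed by $\iota$,
\item $4$ for two simple zeros exchanged by $\iota$,
\item $6$ for two double zeros exchanged by $\iota$.
\end{itemize}
The spine $\Gamma_1$ contains one double zero or two simple zeros. Accordingly $T_1$ is a star with
$n_1=3$ or $n_1=4$ legs.

An interior point of an edge divides $T_j$ into two pieces. We call their lengths {\em cuts} of $T_j$.

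\begin{Lemma} \label{cuts}
If $L_1$ is a cut of $T_1$ and $L_2$ is a cut of $T_2$, then $L_1+L_2\neq 1/2$.
\end{Lemma}

\begin{proof}
The boundary circle of $C$ along $\Gamma_j$ projects to a closed path in $T_j$ that traverses each edge
twice. Let $P$ and $\iota P$ lie over a point that defines the cut $L_j$. The path passes this point
exactly at the times $\xi(P)$ and $\xi(\iota P)$, and each of the two arcs in between covers one of the
two pieces twice. So $\xi(P)-\xi(\iota P)=\pm L_jw$, and exchanging $P$ with $\iota P$ changes the sign.
We can therefore choose $P\in\Gamma_1$ and $Q\in\Gamma_2$, neither of them a zero, with
$$ \xi(\iota P)=\xi(P)-L_1w, \qquad \xi(\iota Q)=\xi(Q)+L_2w .$$
If $L_1+L_2=1/2$, then \eqref{glue} gives $\xi'(P)-\xi'(Q)=\xi(Q)-\xi(P)$. The cylinders have the same
height, so a straight segment crossing $C$ from $P$ to $Q$ continues across $C'$ back to $P$. We obtain
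a closed geodesic that avoids the zeros and has period $(m,1)$ for some $m\in\ZZ$. This vector is
primitive, so the geodesic maps to its image in $E$ with degree one. But by Lemma~\ref{torus} it is the
full preimage of its image, and $d\geq2$.
\end{proof}

Let $o\in T_2$ be a point that minimizes the average distance to the points of $T_2$. Each {\em branch}
at $o$, that is, each component of $T_2\sms\{o\}$, has length at most $1/2$. Otherwise moving $o$ into
that branch would decrease the average. Let $n_2\in\{2,3,4,6\}$ be the number of branches.

\begin{Lemma} \label{ineq}
We have
$$ \frac1{n_1}+\frac1{n_2}\leq\frac12 .$$
If equality holds, all legs of $T_1$ have length $1/n_1$ and all branches at $o$ have length $1/n_2$.
\end{Lemma}

\begin{proof}
Let $\ell_1$ be the length of the longest leg of $T_1$, and let $\ell_2\leq1/2$ be that of the longest
branch at $o$. Every number in $(0,\ell_1)$ is a cut of $T_1$, and $\ell_2-\varepsilon$ is a cut of $T_2$
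for all small $\varepsilon>0$. By Lemma~\ref{cuts}, the positive number $1/2-\ell_2+\varepsilon$ is at
least $\ell_1$. So $\ell_1+\ell_2\leq1/2$. Both claims now follow from $\ell_j\geq 1/n_j$.
\end{proof}

\subsection{Genus three and genus four} \label{sec:end}

\begin{proof}[Proof of Theorem~\ref{flat}]
By Lemma~\ref{ramif} we have $g=3$ or $g=4$. We first show that, in a suitable direction, each of the
two trees is a star with legs of equal length.

Let $g=3$. All zeros are simple, and both trees are stars with four legs. So $n_1=4$ and $n_2\leq4$.
Lemma~\ref{ineq} forces $n_2=4$. Thus $o$ is the center of $T_2$, and equality holds.

Let $g=4$, and suppose first that all zeros are simple. Again $n_1=4$ and $n_2\leq4$, so equality holds
and the four saddle connections of $\Gamma_1$ have length $w/4=d/4$. The values of $r$ are $0,2,2,2$, so
the two zeros on $\Gamma_1$ lie in one fiber of $\pi$. Hence this length is an integer, which is
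impossible because $d$ is odd.

So there is a double zero. After applying an element of $\SL_2(\ZZ)$, the horizontal direction pairs its
image with the point where $r=0$. The double zero then lies on $\Gamma_1$, and $n_1=3$. Lemma~\ref{ineq}
forces $n_2=6$, and equality holds. The point $o$ comes from two double zeros. There are no other zeros
on $\Gamma_2$, so $T_2$ is a star with center $o$.

In both cases, then, $\Gamma_j$ consists of $n_j$ saddle connections of length $w/n_j$, and $\iota$ flips
each of them about its midpoint. Here $(n_1,n_2)=(4,4)$ if $g=3$ and $(n_1,n_2)=(3,6)$ if $g=4$. Place the
origin of $\xi$ at a zero on the bottom of $C$. A horizontal shear leaves $\xi$ and $\xi'$ unchanged on
$\Gamma_1$ and adds opposite constants to them on $\Gamma_2$, so it preserves \eqref{glue}. After such a
shear there is also a zero at $\xi=0$ on the top of $C$, and after a horizontal scaling we have $w=1$. Now
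$\iota$ is given on $\Gamma_j$ by reflecting each interval $k/n_j<\xi<(k+1)/n_j$ in its midpoint. So
\eqref{glue} prescribes completely how $C$ and $C'$ are glued, and the resulting flat surface depends only
on $(n_1,n_2)$.
\end{proof}

The proof of Theorem~\ref{Main} is now complete.

\section{Lyapunov exponents} \label{sec:Lyap}

The argument did not use that the Teichm\"uller disc covers an algebraic curve, except to find two
periodic directions. These exist in any case.

\begin{Prop} \label{periodic}
Every flat surface with a maximal fixed part has two periodic directions. Hence it generates one of the
two curves of Theorem~\ref{Main}.
\end{Prop}

\begin{proof}
By a theorem of Masur \cite{Ma86}, every flat surface contains cylinders in a dense set of directions.
Take a cylinder with core curve $\gamma$ and rotate it to be horizontal. For $c\in V$, the
Cauchy--Schwarz inequality on this cylinder in $X_{is}$ gives $|c(\gamma)|^2\,sh/w\leq\langle c,c\rangle$
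for all $s$. So $c(\gamma)=0$, and the Poincar\'e dual of $\gamma$ lies in the symplectic complement of
$V\oplus\bar V$. This complement has dimension two, so it is spanned by the duals of two non-parallel core
curves. It contains $\re\omega$ and $\im\omega$, because $\int c\wedge(\re\omega+\tau\im\omega)=0$ for all
$\tau$. Thus $\omega$ is a complex linear combination of two integral classes, and its periods form a
lattice. So $X$ covers a torus, and all rational directions are periodic. Now apply Theorem~\ref{flat} and
Proposition~\ref{exist}.
\end{proof}

Let $\mu$ be an ergodic $\SL_2(\RR)$-invariant probability measure on a stratum of flat surfaces of area
one. Let $1=\lambda_1\geq\cdots\geq\lambda_g\geq0$ be the non-negative Lyapunov exponents of the Hodge
bundle over the Teichm\"uller flow. The spectrum is called {\em totally degenerate} if $\lambda_2=0$. The
following result was obtained in \cite{AN20}, building on \cite{Mo11} and \cite{Au18}. The proof here does
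not need the structure theory of orbit closures.

\begin{Cor}
If the Lyapunov spectrum of $\mu$ is totally degenerate, then every surface in the support of $\mu$
generates one of the two curves of Theorem~\ref{Main}.
\end{Cor}

\begin{proof}
With $B$ and $d_j$ as in the proof of Proposition~\ref{fixed}, the Kontsevich--Forni formula
(\cite[Corollary~5.3]{Fo02}, \cite{FMZ14}) states that
$$ \lambda_2+\cdots+\lambda_g=\int(d_2^2+\cdots+d_g^2)\,d\mu .$$
By continuity, $B$ vanishes on the orthogonal complement of $\omega$ in $H^{1,0}(X)$ at every point of
the support. The support is $\SL_2(\RR)$-invariant. So by the Ahlfors--Rauch formula the subspace
$H^{1,0}(X_\tau)\cap\{\re\omega,\im\omega\}^\perp$, which has dimension $g-1$, has derivative zero for
all $\tau$. It is therefore a maximal fixed part, and Proposition~\ref{periodic} applies.
\end{proof}

\end{document}
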